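\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pte}{Property}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tm}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Flat two-tori are determined by their\\ unmarked minimum length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
On a Riemannian two-torus, list the lengths of the shortest closed geodesics, one for each free homotopy class, and forget the classes. We prove that if this list is that of a flat torus, then the two tori are isometric. We also prove that a two-torus is flat as soon as the squares of these lengths are integers.

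\medskip
\noindent\textbf{R\'esum\'e.}
Sur un tore riemannien de dimension deux, on dresse la liste des longueurs minimales des classes d'homotopie libre, en oubliant les classes. Si cette liste est celle d'un tore plat, on d\'emontre que les deux tores sont isom\'etriques. On d\'emontre aussi qu'un tore est plat d\`es que les carr\'es de ces longueurs sont entiers.

\tableofcontents
\end{small}

\section{Introduction}

The marked length spectrum of a closed Riemannian surface is the function $\ell$ which assigns to each nontrivial free homotopy class the length of its shortest representative. It determines the metric among negatively curved ones \cite{Cr,Ot}, but the mere list of its values does not, even in constant curvature \cite{Vi}. On the torus $\Tm^2=\R^2/\Z^2$, a general metric is not determined by $\ell$, because all the shortest closed geodesics may avoid an open set. Bangert \cite{Ba94} proved that the flat metrics are determined by $\ell$. It is natural to ask whether the marking is needed in his theorem.

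The \emph{minimum length spectrum} of a metric on $\Tm^2$ is the list of the numbers $\ell(h)$, $h\in\Z^2\setminus\{0\}$, in increasing order and with multiplicities. It is classical that this list distinguishes flat two-tori from one another \cite{BGM}. For general metrics it was studied by Makover, Parlier and Sutton \cite{MPS}, who showed that $\ell$ can agree with any given strictly convex norm on any finite set of classes. To our knowledge, it was not known whether a non-flat metric can have the same list as a flat one. We show that it cannot. All metrics are smooth.

\begin{thm}\label{main}
If $(\Tm^2,g)$ has the same minimum length spectrum as a flat two-torus, then it is isometric to this flat torus.
\end{thm}

In the arithmetic case, neither the multiplicities nor the equality of the spectra are needed to obtain flatness.

\begin{thm}\label{arith}
If the numbers $\ell(h)^2$ are all integer multiples of a fixed real number, then $g$ is flat. In particular, $g$ is flat if each of its closed geodesics has the length of some closed geodesic of the square torus.
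\end{thm}

We do not know whether the multiplicities can be forgotten for every flat torus.

The function $\ell$ is the restriction of a norm on $\R^2$, the stable norm. In Section \ref{secstable} we recall its properties, and we reduce Theorem \ref{main} to a statement about arbitrary norms on the plane, Theorem \ref{norms}. We also prove there a local version of the theorems of Hopf \cite{Ho} and Bangert, Theorem \ref{local}, from which Theorem \ref{arith} follows.

Theorem \ref{norms} rests on the Poisson formula of Section \ref{secpoisson}. Such formulas are classical for smooth convex curves \cite{Ke,Hl,CdV}, and were applied to an inverse spectral problem in \cite{Ze}. The unit circle of a stable norm usually has a dense set of corners, so stationary phase is not available here. We estimate instead the $L^1$ norm of the whole sum. In Section \ref{secupper} we bound it from above by the centro-affine perimeter of the unit ball, which only ellipses maximize. In Section \ref{seclower} we show that this bound is sharp for Euclidean norms.

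\section{The stable norm}\label{secstable}

\subsection{Some facts from Aubry--Mather theory}

We identify $H_1(\Tm^2,\R)$ with $\R^2$. The first property goes back to Hedlund \cite{He}, see \cite{Ba88,Ba94}.

\begin{pte}\label{pnorm}
There is a unique norm $N$ on $\R^2$ such that $N(h)=\ell(h)$ for all $h\in\Z^2\setminus\{0\}$. Its unit ball is strictly convex.
\end{pte}

For the second one we refer to \cite{Ba88,Ba94}, and to \cite[Section 3]{BL} for the formulation in terms of closed forms.

\begin{pte}\label{pfol}
If $N$ is differentiable at a primitive class $h\in\Z^2$, then the shortest closed geodesics of class $h$ foliate the torus. The one-form $\omega_h$ dual to their unit tangent field is closed, and its cohomology class is $dN(h)$. These forms are Lipschitz, with a constant which depends only on $g$. If $h$ and $h'$ are two such classes and are not proportional, then $\omega_h\wedge\omega_{h'}$ has the sign of $\det(h,h')$ at every point.
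\end{pte}

The last assertion expresses the fact that two minimizing geodesics of the universal cover cross at most once.

\subsection{The main statement for norms}

A norm on $\R^2$ is \emph{Euclidean} if its square is a quadratic form. Two norms are \emph{isospectral} if they take each value the same number of times on $\Z^2$.

\begin{thm}\label{norms}
A norm on $\R^2$ which is isospectral to a Euclidean norm is Euclidean.
\end{thm}

The proof occupies Sections \ref{secpoisson} to \ref{seclower}. The next statement brings us back from norms to metrics. When the cone is the whole plane, it is the theorem of Bangert quoted in the introduction.

\begin{thm}\label{local}
If the stable norm of $g$ coincides with a Euclidean norm on a nonempty open cone, then $g$ is flat.
\end{thm}

Under the hypothesis of Theorem \ref{main}, the stable norm is Euclidean by Theorem \ref{norms}, so $g$ is flat by Theorem \ref{local}. Two plane lattices whose vectors have the same lengths, with multiplicities, are congruent \cite{BGM}. This proves Theorem \ref{main}.

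\subsection{Stable norms which are Euclidean on a cone}

We prove Theorem \ref{local}. Take positively oriented linear coordinates in which the Euclidean norm is the standard one, and label the directions by their polar angle. Choose a closed interval of angles of length less than $1$, contained in the cone, whose endpoints are directions of integer classes. Let $D$ be the dense subset of this interval formed by the directions of integer classes.

For $a\in D$, Property \ref{pfol} gives a closed form $\omega_a$ of pointwise norm one and of class $(\cos a,\sin a)$. For $a<b$ in $D$, let $\delta_{ab}:\Tm^2\to(0,\pi)$ be the angle from $\omega_a$ to $\omega_b$. We have $\delta_{ac}=\delta_{ab}+\delta_{bc}$ when $a<b<c$. Integrating with respect to the Riemannian area, we get
\begin{equation}\label{sin}
\int\sin\delta_{ab}=\int\omega_a\wedge\omega_b=k\sin(b-a),
\end{equation}
where $k>0$ is a constant.

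The functions $\delta_{ab}$ are bounded by the one associated with the whole interval, hence by a constant less than $\pi$. Thus \eqref{sin} gives $\int\delta_{ab}\leq C(b-a)$. As these functions are equicontinuous, $\sup\delta_{ab}$ tends to zero with $b-a$. Summing \eqref{sin} over finer and finer subdivisions of $[a,b]$, we obtain
\begin{equation}\label{one}
\int\delta_{ab}=k(b-a).
\end{equation}
Subtracting \eqref{sin} from \eqref{one} gives $\|\delta_{ab}\|_{L^3}=(1+o(1))\,k^{1/3}(b-a)$, uniformly as $b-a\to0$. We subdivide once more and use the triangle inequality in $L^3$. The result is that, for all $a<b$ in $D$,
\begin{equation}\label{three}
\int\delta_{ab}^3\leq k(b-a)^3 .
\end{equation}

Now fix $a<b$ so close that $\delta_{ab}\leq1$. By \eqref{one}, $\delta_{ab}/(k(b-a))$ is a probability density. Let $\mathbb E$ be the corresponding mean. The function $S(x)=\sin\sqrt x/\sqrt x$ is decreasing and strictly convex on $[0,1]$. Using \eqref{sin}, Jensen's inequality and \eqref{three} in turn, we find
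\[
S\big((b-a)^2\big)=\mathbb E\,S(\delta_{ab}^2)\geq S\big(\mathbb E\,\delta_{ab}^2\big)\geq S\big((b-a)^2\big).
\]
Equality holds in Jensen's inequality, so $\delta_{ab}$ is constant. Local primitives of $\omega_a$ and $\omega_b$ are then coordinates in which $g$ has constant coefficients. The torus is locally isometric to the Euclidean plane. \qed

\subsection{Norms whose square takes integer values}

We prove Theorem \ref{arith}. After scaling, $N^2$ takes integer values on $\Z^2$. In view of Theorem \ref{local}, we only have to find an open cone on which $N$ is Euclidean.

The function $p(t)=N(1,t)^2$ is convex, so it has a second order expansion at some irrational point $t_*$. We write $p=q+f$, where $q$ is a polynomial of degree at most two and $f(t)=o((t-t_*)^2)$. There is $C>0$ such that $f(t)+Ct^2$ is convex.

Consider the quadratic form $Q(m,j)=m^2q(j/m)$. The difference $N(m,j)^2-Q(m,j)=m^2f(j/m)$ tends to zero when $m\to+\infty$ and $j-mt_*$ remains bounded. For $v\in\Z^2$, the number $2Q(v)$ is therefore a limit of integers of the form $N(h+v)^2-2N(h)^2+N(h-v)^2$. Hence $2Q$ takes integer values on $\Z^2$, and
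\begin{equation}\label{discrete}
2m^2f(j/m)\in\Z\qquad\text{for all integers } j \text{ and } m\geq1 .
\end{equation}
Let $t_i=j_i/m_i$ be the convergents of $t_*$. Since $|t_i-t_*|<m_i^{-2}$, we deduce from \eqref{discrete} that $f(t_i)=0$ for all large $i$. We fix $i$ such that this holds from $i$ on, and such that $m_i^2>2C$.

Let $t'=j'/m'$ and $t''=j''/m''$ be Farey neighbours with $m',m''\geq m_i$. Let $t=j/m$ be their mediant, so that $|t-t'|=1/(mm')$ and $|t-t''|=1/(mm'')$. If $f(t')\leq0$ and $f(t'')\leq0$, then convexity gives
\[
f(t)\leq C\,|t-t'|\,|t-t''|<\frac1{2m^2},
\]
so $f(t)\leq0$ by \eqref{discrete}. Every rational number between two Farey neighbours is reached by taking successive mediants. Therefore $f\leq0$ on the interval $I$ with endpoints $t_i$ and $t_{i+1}$.

Suppose in addition that $t'$ and $t''$ are interior to $I$ and that $f(t')=0$. The convex function $s\mapsto f(s)+C(s-t')^2$ vanishes at $t'$ and is at most $C(s-t')^2$ near $t'$, so it is nonnegative. This gives
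\[
0\geq f(t)\geq-\frac C{(mm')^2}>-\frac1{2m^2},
\]
and $f(t)=0$. By induction and continuity, $f$ vanishes between $t_{i+2}$ and $t_{i+3}$. So $N^2=Q$ on an open cone. The form $Q$ is nonnegative because $N^2$ is convex, and it is definite because the unit ball is strictly convex. \qed

\section{A Poisson formula for norms}\label{secpoisson}

In the rest of the paper, $N$ is an arbitrary norm on $\R^2$, with unit ball $B$. The dual norm is $N^*(\xi)=\max_{y\in B}\xi\cdot y$, and its unit ball is $B^*$. Lebesgue measure is denoted by $|\cdot|$. We will use the following consequence of Pick's formula: if the integer points of a bounded convex set $K$ are not all collinear, there are at most $2|K|+2$ of them.

\subsection{The centro-affine perimeter}\label{seccentro}

Let $\sigma$ be the measure on $\partial B$ such that $dx=r\,dr\,d\sigma(y)$ when $x=ry$. Its total mass is $2|B|$.

Let $y\in\partial B$ be a point with a single supporting line $\{u\cdot x=1\}$. Choose $w$ such that $w\cdot y=0$ and $|\det(u,w)|=1$. Near $y$, we parametrize $\partial B$ by $s=w\cdot x$. Its equation is then
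\[
u\cdot x=1-f(s),
\]
where $f$ is convex, and $d\sigma=(1-f+sf')\,ds$. We call $y$ \emph{regular} if the one-sided derivatives of $f$ satisfy $f'(s)=\kappa s+o(s)$ for some number $\kappa=\kappa(y)\geq0$. Monotone functions are differentiable almost everywhere, so $\sigma$-almost every point is regular. The \emph{centro-affine perimeter} is
\[
A(N)=\int_{\partial B}\sqrt\kappa\,d\sigma .
\]
The following inequality is classical.

\begin{lem}\label{santalo}
We have $A(N)\leq2\pi$, with strict inequality if $N$ is not Euclidean.
\end{lem}

\begin{proof}
The supporting line at the point of parameter $s$ is given by the element
\[
\frac{u+f'(s)w}{1-f(s)+sf'(s)}=u+\kappa sw+o(s)
\]
of $\partial B^*$. This element turns monotonically once around $\partial B^*$, and the area it sweeps has derivative $\kappa/2$ with respect to $\sigma$ at regular points. Hence $\int\kappa\,d\sigma\leq2|B^*|$, and $A(N)^2\leq4|B||B^*|$ by the Cauchy--Schwarz inequality. The Blaschke--Santal\'o inequality states that $|B||B^*|\leq\pi^2$, with equality only if $B$ is an ellipse \cite{SR}.
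\end{proof}

For $n\in\Z^2$, we set $\rho_n=N^*(n)$, and we denote by $\sigma_n$ the image of $\sigma$ under the map $y\mapsto n\cdot y$. This measure is even, and is supported in $[-\rho_n,\rho_n]$.

\begin{lem}\label{density}
For $n\neq0$, the measure $\sigma_n$ has a density $d_n$ on $(-\rho_n,\rho_n)$ which is nondecreasing on $[0,\rho_n)$. For $0\leq t<1$ we have
\[
d_n(0)\leq\frac{|B|}{\rho_n},\qquad d_n(t\rho_n)-d_n(0)\leq\frac{|B|}{\rho_n}\,\frac t{1-t}.
\]
\end{lem}

\begin{proof}
Let $u=n/\rho_n$, and let $c(t)\,dt$ be the image of the Lebesgue measure of $B$ under $x\mapsto u\cdot x$. The function $c$ is even and concave on $[-1,1]$. Hence $c(0)\leq|B|$ and $0\leq-c'(t)\leq c(0)/(1-t)$ for $0<t<1$. The sector of $B$ spanned by the arc $\{u\cdot y\geq t\}$ is the union of a cap and a triangle, so
\[
\sigma\{u\cdot y\geq t\}=2\int_t^1c+t\,c(t).
\]
It follows that $\rho_nd_n(t\rho_n)=c(t)-tc'(t)$. The derivative of this function on $(0,1)$ is the nonnegative measure $-tc''$, and the estimates follow.
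\end{proof}

\subsection{The spectral sum}

We write $e(x)=e^{2i\pi x}$ and $\hat\psi(r)=\int\psi(s)e(-rs)\,ds$, and we set $\psi_T(s)=T\psi(Ts)$. Let $\mathcal S_0$ be the space of functions $\psi$ such that $\hat\psi$ is smooth and compactly supported in $\R\setminus\{0\}$. It is dense in the subspace of $L^1(\R)$ of functions with integral zero. Each $\psi\in\mathcal S_0$ has a primitive in the Schwartz class. An integration by parts thus gives, for every function $d$ of bounded variation,
\begin{equation}\label{var}
\|\psi_T*d\|_{L^1}\leq C_\psi\,T^{-1}\operatorname{Var}(d).
\end{equation}

We fix $\psi\in\mathcal S_0$. For large $T$ we define
\[
W_T(\lambda)=\sum_{h\in\Z^2\setminus\{0\}}\frac1{N(h)}\sum_\pm\hat\psi\big(\pm N(h)/T\big)\,e\big(\pm\lambda N(h)\big).
\]
The sum is finite, and \emph{isospectral norms have the same functions $W_T$}. For $0<\eta\leq1/2$, we put
\[
E=E(T,\eta)=\{n\in\Z^2:\ (1-\eta)T\leq\rho_n\leq(2+\eta)T\}.
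\]

\begin{lem}\label{poisson}
For fixed $\psi$ and $\eta$, as $T\to\infty$,
\[
\int_T^{2T}\Big|W_T-\sum_{n\in E}\psi_T*\sigma_n\Big|\,d\lambda=O(\log T).
\]
\end{lem}

\begin{proof}
Let $\lambda\in[T,2T]$. Write $W_T(\lambda)=\sum_hF(h)$, where $F(x)$ is the summand evaluated at $x\in\R^2$. Polar coordinates and the symmetry of $\sigma$ give
\[
\hat F(n)=\int_{\partial B}\int_\R\hat\psi(r/T)\,e\big(r(\lambda-n\cdot y)\big)\,dr\,d\sigma(y)=(\psi_T*\sigma_n)(\lambda).
\]
The function $F$ is supported in a disc of radius $O(T)$ and has Lipschitz constant $O(1)$. Hence $\sum_h|F(h-z)-F(h)|\leq CT^2\|z\|$ for all $z\in\R^2$. Let $\chi:\R^2\to[0,1]$ be smooth, compactly supported, and equal to one near the origin. We apply the Poisson formula to the convolution of $F$ with the kernel whose Fourier transform is $\chi(\cdot/T^4)$, and obtain
\[
W_T(\lambda)=\sum_n\chi(n/T^4)\,(\psi_T*\sigma_n)(\lambda)+O(T^{-2}).
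\]
This sum has $O(T^8)$ terms, and $\chi(n/T^4)=1$ on $E$.

If $\rho_n<(1-\eta)T$, the support of $\sigma_n$ is at distance at least $\eta T$ from $\lambda$. The corresponding term is smaller than any power of $1/T$.

If $\rho_n>(2+\eta)T$, let $T'=(2+\eta/2)T$. Let $\tilde d_n$ be equal to $d_n$ on $[-T',T']$ and to the constant $d_n(T')$ elsewhere. For the same reason, replacing $\sigma_n$ by $\tilde d_n$ changes the term by less than any power of $1/T$. Lemma \ref{density} gives $\operatorname{Var}(\tilde d_n)\leq C_\eta T/\rho_n^2$, so $\|\psi_T*\tilde d_n\|_{L^1}=O(\rho_n^{-2})$ by \eqref{var}. The sum of these bounds is $O(\log T)$.
\end{proof}

The remaining terms are governed by the measures of small arcs of $\partial B$. We set
\[
m_n(t)=\sigma\{y:\ n\cdot y\geq\rho_n-t/T\},\qquad m_n=m_n(1)>0,
\]
leaving the dependence on $T$ implicit. We also set
\[
\Psi(s)=\int_0^\infty\psi(s+t)\,\frac{dt}{2\sqrt t}.
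\]
On each half line, $\hat\Psi(r)$ is a nonzero constant times $|r|^{-1/2}\hat\psi(r)$. The map $\psi\mapsto\Psi$ is therefore a bijection of $\mathcal S_0$.

\begin{lem}\label{term}
There is a constant $C$ such that $\|\psi_T*\sigma_n\|_{L^1}\leq Cm_n$ for all $n\in E$. Moreover, consider a sequence of pairs $(T,n)$ with $n\in E$ and $T\to\infty$, along which $m_n(t)/m_n\to\sqrt t$ for every $t>0$. Then
\[
\int_0^\infty\big|(\psi_T*\sigma_n)(\lambda)-m_n\Psi_T(\lambda-\rho_n)\big|\,d\lambda=o(m_n).
\]
\end{lem}

\begin{proof}
Let $\mu$ be the measure on $[0,2T\rho_n]$ with distribution function $m_n(t)$. In the variable $s=T(\lambda-\rho_n)$,
\[
(\psi_T*\sigma_n)(\lambda)\,d\lambda=\Big(\int\psi(s+t)\,d\mu(t)\Big)ds .
\]
For $1\leq L<T\rho_n$, write $\mu=\mu_1+\mu_2+\mu_3$, where $\mu_1$ and $\mu_3$ are the restrictions of $\mu$ to $[0,L]$ and to $[2T\rho_n-L,2T\rho_n]$. Both have mass $m_n(L)$. By Lemma \ref{density}, the density of $\mu$ is symmetric about $T\rho_n$ and nonincreasing on $(0,T\rho_n)$. The density of $\mu_2$ thus has total variation at most $4m_n(L)/L$. By \eqref{var}, the contribution of $\mu_2$ has $L^1$ norm at most $Cm_n(L)/L$. The choice $L=1$ proves the first assertion.

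For the second one, we keep $L$ fixed. The measures $\mu_1/m_n$ converge weakly to the restriction of $dt/(2\sqrt t)$ to $[0,L]$. Their contributions therefore converge in $L^1(ds)$, to a function which is at distance $O(L^{-1/2})$ from $\Psi$ by \eqref{var}. The contribution of $\mu_2/m_n$ is $O(L^{-1/2})$ in the limit. On the half line $\lambda\geq0$, that of $\mu_3/m_n$ tends to zero, because $s+t\geq T\rho_n-L$ there. We conclude by letting $L\to\infty$.
\end{proof}

\section{Upper bound for a general norm}\label{secupper}

We put $c_0=\int_1^22\sqrt{2r}\,dr$.

\begin{prop}\label{upper}
Assume that $\partial B$ contains no segment of rational direction. Then, for every $\psi\in\mathcal S_0$,
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}|W_T|\,d\lambda\leq c_0\,A(N)\,\|\Psi\|_{L^1}.
\]
\end{prop}

We turn the sum over $n$ into an integral over $\partial B$. For $n\in E$ and $y\in\partial B$, we set
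\[
J_n=\int_T^{2T}|\psi_T*\sigma_n|\,d\lambda,\qquad E(y)=\{n\in E:\ n\cdot y\geq\rho_n-1/T\}.
\]
The definition of $m_n$ gives
\begin{equation}\label{fubini}
\frac1T\sum_{n\in E}J_n=\int_{\partial B}G_T\,d\sigma,\qquad\text{where}\quad G_T(y)=\frac1T\sum_{n\in E(y)}\frac{J_n}{m_n}.
\end{equation}

\begin{lem}\label{dominated}
For large $T$, the functions $G_T$ are bounded by a fixed $\sigma$-integrable function.
\end{lem}

\begin{proof}
Let $v_\theta=(\cos\theta,\sin\theta)$ and $p(\theta)=N(v_\theta)$. We parametrize $\partial B$ by $y=v_\theta/p(\theta)$, so that $d\sigma=p^{-2}d\theta$. By convexity, $\mu=p''+p$ is a finite nonnegative measure on the circle. Define
\[
M(\theta)=1+\sup_{0<r\leq1}\frac{\mu[\theta-r,\theta+r]}r .
\]
The Hardy--Littlewood inequality $|\{M>t\}|\leq C/t$ shows that $\sqrt M$ is integrable.

Let $\delta=2/T^2$ and $U=\{u\in B^*:\ u\cdot y\geq1-\delta\}$. For $u\in U$, we have $(1-\delta)p(\theta)\leq u\cdot v_\theta\leq p(\theta)$. For $0<r\leq1$, the inequalities $u\cdot v_{\theta\pm r}\leq p(\theta\pm r)$ then give
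\[
\pm(u\cdot v_{\theta+\pi/2})\sin r\leq p(\theta\pm r)-(1-\delta)p(\theta)\cos r .
\]
On the other hand,
\[
p(\theta+r)+p(\theta-r)-2p(\theta)\cos r=\int_{[-r,r]}\sin(r-|s|)\,d\mu(\theta+s)\leq rM(\theta)\sin r .
\]
So $u\cdot v_{\theta+\pi/2}$ ranges over an interval of length at most $rM(\theta)+C\delta/r$. Taking $r=\sqrt{\delta/M(\theta)}$, we find that the diameter of $U$ is at most $C\sqrt{M(\theta)}/T$.

If $n\in E(y)$, then $T/2\leq\rho_n\leq3T$ and $n/\rho_n\in U$. Hence $E(y)$ is contained in the convex hull of $\{0\}\cup3TU$. This convex set has area at most $CT\sqrt{M(\theta)}$ and diameter at most $CT$. It contains at most $CT\sqrt{M(\theta)}$ integer points, whether they are collinear or not. Since $J_n\leq Cm_n$ by Lemma \ref{term}, we get $G_T\leq C\sqrt M$.
\end{proof}

\begin{lem}\label{pointwise}
Let $y$ be a regular point whose supporting line has irrational direction. Then
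\[
\limsup_{T\to\infty}G_T(y)\leq\|\Psi\|_{L^1}\sqrt{\kappa(y)}\int_{1-\eta}^{2+\eta}2\sqrt{2r}\,dr .
\]
\end{lem}

\begin{proof}
We use the notation $u,w,f,\kappa$ of Section \ref{seccentro}, and we write each $n\in\Z^2$ as
\[
n=Tr\,u+\tau w .
\]
The linear flow of direction $u$ on $\Tm^2$ is equidistributed. Therefore the measures $T^{-1}\sum_n\delta_{(r,\tau)}$ converge vaguely to $dr\,d\tau$ as $T\to\infty$.

Let $n\in E(y)$. Since $n\cdot y=Tr$, we have $r=\rho_n/T+O(T^{-2})$. Let $x$ be the point of $\partial B$ with parameter $s=v/T$. Then
\begin{equation}\label{parabola}
T(n\cdot x-n\cdot y)=\tau v-rT^2f(v/T)=\tau v-\tfrac12r\kappa v^2+o(1),
\end{equation}
uniformly in $n$ and for bounded $v$. The left side is at most $1$, by definition of $E(y)$. As this holds for each $v$, we obtain $|\tau|\leq\sqrt{2r\kappa}+o(1)$, including when $\kappa=0$. Consequently,
\begin{equation}\label{count}
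\limsup_{T\to\infty}\frac{\#E(y)}T\leq\int_{1-\eta}^{2+\eta}2\sqrt{2r\kappa}\,dr .
\end{equation}
If $\kappa=0$, the lemma follows from \eqref{count} and from the bound $J_n\leq Cm_n$.

Assume now that $\kappa>0$. The set $\{x\in\partial B:\ n\cdot x\geq\rho_n-t/T\}$ is an arc. By \eqref{parabola}, it corresponds to a bounded interval of values of $v$, of length $2\sqrt{2t/(r\kappa)}+o(1)$. On this arc, $d\sigma=(1+o(1))\,dv/T$. So $m_n(t)/m_n\to\sqrt t$, uniformly for $n\in E(y)$. Lemma \ref{term} now gives $J_n/m_n\leq\|\Psi\|_{L^1}+o(1)$, uniformly for $n\in E(y)$, and we conclude with \eqref{count}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
By hypothesis, only countably many points of $\partial B$ have a supporting line of rational direction. Hence Lemma \ref{pointwise} applies at $\sigma$-almost every point. Lemma \ref{dominated} allows us to apply Fatou's lemma to the upper limit in \eqref{fubini}. Together with Lemma \ref{poisson}, this yields
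\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}|W_T|\,d\lambda\leq A(N)\,\|\Psi\|_{L^1}\int_{1-\eta}^{2+\eta}2\sqrt{2r}\,dr .
\]
It remains to let $\eta\to0$.
\end{proof}

\section{Lower bound for a Euclidean norm}\label{seclower}

\begin{prop}\label{lower}
Let $N$ be Euclidean, and let $A<2\pi$. There exists $\psi\in\mathcal S_0$ such that
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}|W_T|\,d\lambda>c_0\,A\,\|\Psi\|_{L^1}.
\]
\end{prop}

Let us first deduce Theorem \ref{norms}. Let $N$ be a norm isospectral to a Euclidean norm $N_0$. An ellipse $\{N_0=R\}$ carries $O(R^{2/3})$ integer points \cite{Ja}. If $\partial B$ contained a segment of rational direction, the curves $\{N=R\}$ would carry at least $cR$ integer points for arbitrarily large $R$. So there is no such segment, and Proposition \ref{upper} applies to $N$. Proposition \ref{lower} applies to $N_0$, and the two norms have the same functions $W_T$. Hence $A(N)\geq2\pi$, and $N$ is Euclidean by Lemma \ref{santalo}.

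From now on $N$ is Euclidean. We write $\|\cdot\|$ for $N^*$ and $\langle\cdot,\cdot\rangle$ for its scalar product. To prove Proposition \ref{lower}, we must rule out cancellations between the terms of Lemma \ref{poisson}. These come from pairs $n,n'$ such that $\rho_n$ and $\rho_{n'}$ are close but distinct. Such pairs were counted by Sarnak \cite{Sa} for almost all quadratic forms, and by Eskin, Margulis and Mozes \cite{EMM} under a Diophantine condition. We need a cruder estimate, along a sequence of radii only, but for every form. It is stated in terms of $a=n-n'$ and $b=n+n'$, which satisfy $\langle a,b\rangle=\rho_n^2-\rho_{n'}^2$.

\begin{lem}\label{pairs}
For $0<\eps\leq1/2$, let $\Pi_\eps(R)$ be the number of pairs $(a,b)\in\Z^2\times\Z^2$ such that
\[
\max(\|a\|,\|b\|)\leq R,\qquad\eps\leq|\langle a,b\rangle|\leq8 .
\]
Then $\liminf_{R\to\infty}\Pi_\eps(R)/R^2\leq C\log(1/\eps)$, where $C$ depends only on $N$.
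\end{lem}

\begin{proof}
The constants in this proof depend only on $N$. Let $\Sigma(R)$ be the sum of $\max(\|a\|,\|b\|)^{-2}$ over the pairs counted by $\Pi_\eps(R)$. Since $\Sigma(R)\geq2\int_1^R\Pi_\eps(r)r^{-3}dr$, it is enough to prove that $\Sigma(R)\leq C\log(1/\eps)\log R$ for large $R$.

Write $a=ja_0$ and $b=kb_0$, with $a_0,b_0$ primitive and $j,k\geq1$. Put
\[
\alpha=\|a_0\|,\qquad\beta=\|b_0\|,\qquad\gamma=|\langle a_0,b_0\rangle|\in(0,8].
\]
By symmetry we may assume $\beta\leq\alpha$. We first fix $a_0$ and $b_0$, and sum over the pairs $(j,k)$ such that $P\leq jk<2P$, where $P\geq1$ is a power of two.

The pairs with $j\alpha\geq k\beta$ satisfy $j^2\geq\max(1,P\beta/\alpha)$, and there are at most $2P/j$ of them for each $j$. They contribute at most
\begin{equation}\label{dyadic}
C\min\Big(\frac P{\alpha^2},\frac1{\alpha\beta}\Big).
\end{equation}
In the same way, the pairs with $j\alpha<k\beta$ contribute at most $C/(\alpha\beta)$. They exist only if $2P>\alpha/\beta$, so they obey the bound \eqref{dyadic} as well. The condition $\eps\leq jk\gamma\leq8$ leaves at most $C\log(1/\eps)$ values of $P$, each at most $8/\gamma$. The total contribution of $(a_0,b_0)$ is thus at most
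\[
\frac{C\log(1/\eps)}{\alpha\max(\gamma\alpha,\beta)}.
\]

We now fix $b_0$ and sum over $a_0$. For $i\geq0$ and $0\leq l\leq i+4$, consider the primitive vectors $a_0$ such that
\[
2^i\beta\leq\alpha<2^{i+1}\beta,\qquad2^{l-1}\beta<\max(\gamma\alpha,\beta)\leq2^l\beta .
\]
These classes cover all the possibilities. The vectors of one class lie in a symmetric rectangle of length $C2^i\beta$ and width $C2^{l-i}/\beta$. If the integer points of this rectangle are collinear, at most two of them are primitive. Otherwise Pick's formula applies. In both cases the class has at most $C2^l$ elements, so it contributes at most $C\log(1/\eps)\,2^{-i}\beta^{-2}$. The sum over $l$ and $i$ is at most $C\log(1/\eps)\,\beta^{-2}$. Summing over $\|b_0\|\leq R$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $D=\pi/|B|$, so that $|B^*|=\pi D$. For $t>0$ fixed and $n\in E$, we have
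\[
m_n(t)=\frac2D\arccos\Big(1-\frac t{T\rho_n}\Big)=(1+o(1))\,\frac2D\sqrt{\frac{2t}{T\rho_n}} .
\]
In particular $m_n\leq C/T$, and the second part of Lemma \ref{term} applies uniformly on $E$. Consider the positive measure
\[
\nu=\sum_{T\leq\rho_n\leq2T}m_n\,\delta_{\rho_n}.
\]
Since $\#\{n:\rho_n\leq R\}\sim\pi DR^2$, its mass is $\nu(\R)=(2\pi c_0+o(1))\,T$. For the same reason, the elements $n\in E$ such that $\rho_n$ is within $\eta T$ of $T$ or of $2T$ have total weight $\sum m_n\leq C\eta T$ for large $T$. We apply Lemmas \ref{poisson} and \ref{term}, and then let $\eta\to0$. We obtain, for every $\psi\in\mathcal S_0$,
\begin{equation}\label{flat}
\int_T^{2T}|W_T|\,d\lambda=\|\Psi_T*\nu\|_{L^1}+o(T).
\end{equation}

Let $0<\eps\leq1/2$. The function
\[
\Phi=\frac1{2\eps}\mathbf 1_{[-\eps,\eps]}-\frac12\mathbf 1_{[-1,1]}
\]
has integral zero, and $\|\Phi\|_{L^1}\leq2$. Let $X$ be the union of the intervals $[\rho_n-\eps/T,\rho_n+\eps/T]$ over the $n$ which occur in $\nu$. For each of these $n$, let $k_n$ be the number of $n'$ occurring in $\nu$ such that $\eps<T|\rho_n-\rho_{n'}|\leq2$. We have
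\[
\big|X\cap[\rho_n-1/T,\rho_n+1/T]\big|\leq(4\eps+2\eps k_n)/T,
\]
and therefore
\[
\int_X\Phi_T(\lambda-\rho_n)\,d\lambda\geq1-2\eps-\eps k_n .
\]
The map $(n,n')\mapsto(n-n',n+n')$ shows that $\sum_nk_n\leq\Pi_\eps(4T)$. Since $\Phi_T*\nu$ has integral zero,
\[
\|\Phi_T*\nu\|_{L^1}\geq2\int_X\Phi_T*\nu\geq2(1-2\eps)\,\nu(\R)-C\eps\,\frac{\Pi_\eps(4T)}T .
\]

Finally, choose $\psi\in\mathcal S_0$ such that $\|\Psi-\Phi\|_{L^1}\leq\eps$. Then $\|\Psi\|_{L^1}\leq2+\eps$, and replacing $\Phi$ by $\Psi$ changes the left side of the last inequality by at most $\eps\,\nu(\R)$. By \eqref{flat} and Lemma \ref{pairs},
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}|W_T|\,d\lambda\geq2\pi c_0\,(2-5\eps)-C\eps\log(1/\eps),
\]
where $C$ depends only on $N$. For small $\eps$, this is larger than $c_0A\|\Psi\|_{L^1}$.
\end{proof}

\end{document}
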